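# Arbitrarily Long High-Energy States and Power-Law Stickiness in a Time-Dependent Potential Well

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this analytical study, the high-energy states of a classical particle in an oscillating potential well are shown to have unbounded duration. Such states had been observed for two values of the frequency parameter $N_c$, over $10^4$ iterations. Under an explicit condition that covers both values, a line of low-energy initial conditions is proved to contain trajectories that remain forever near the first invariant spanning curve. The largest energy attainable from this line has exact order $N_c^{2/3}$. For a dense set of large $N_c$, a fraction at least $CN^{-3}$ of the initial phases sustains an energy of this order up to iteration $N$, with recurrence rate as close to one as prescribed. For generic large $N_c$, the same bound holds up to a logarithm for infinitely many $N$.

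**Keywords:** Hamiltonian systems, Stickiness, Recurrence analysis

## 1 Introduction

A particle in a well with an oscillating floor is, like the Fermi–Ulam accelerator, an elementary model of energy exchange with a periodic drive. Its scaling properties, escape statistics and multiple reflections have been studied numerically [1–3]. Simulations and a local approximation by the standard map suggest that its chaotic sea extends to energies of order $N_c^{2/3}$, where $N_c$ is the dimensionless driving frequency [1].

Transport in this sea is slowed by stickiness, the long trapping of orbits near regular structures. Survival probabilities in the well show a slow tail [2], and renormalisation arguments predict recurrence times with an $N^{-3}$ tail near a critical golden curve [4]. Power-law tails have been proved for maps constructed to have neutral fixed points [5]. For a given physical model, the difficulty is to show that a neutral structure exists and that the chosen initial conditions (ICs) reach it.

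Ensemble Recurrence Analysis (ERA) detects sticky orbits by their high recurrence rate [6]. Palmero, Graciano, Leonel and de Oliveira [7] applied it to the well at $N_c=3$ and $N_c=3.5$. Starting from the energy $e_0=1.10$, they found recurrent trajectories reaching $e\approx4$ and $e\approx8$, which were still trapped after $10^4$ iterations. They left open the duration of these states, their statistical weight, and the parameters that favour them.

In this paper, we address these questions by proof, without simulations. Theorem 1 identifies the maximal energy and gives states of unlimited duration, including at the parameters of [7]. Theorem 2, the main result, gives a power-law lower bound on the weight of highly recurrent high-energy states. We know of no earlier proof of either statement for this model. The first combines classical arguments of Birkhoff, Moser, Mather and Le Calvez [8–11]. The second uses the anti-integrable approach [12] and follows the route of Newhouse and Duarte from persistent tangencies to the Hénon map [13,14]. Its trap is an island that has collapsed at the 1:3 resonance, a known bifurcation [15,16]. We prove that such traps occur for dense parameters and are reached from low energy.

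Section 2 presents the map, and Section 3 develops the tools. Section 4 states and proves the theorems. Section 5 discusses their scope.

## 2 Model

We fix the amplitude $0<\delta<1$ and the length ratio $r>0$. The flight times in the oscillating and static regions are
$$u(K)=\frac{2\pi N_c}{\sqrt K},\qquad v(e)=\frac{2\pi rN_c}{\sqrt{e-1}}.$$
The map $T$ of [3,7] acts on the phase $\phi \bmod 2\pi$ and the energy $e>1$ by
$$
\begin{aligned}
K_n&=e_n-\delta\cos\phi_n, & \psi_n&=\phi_n+i\,u(K_n),\\
e_{n+1}&=K_n+\delta\cos\psi_n, & \phi_{n+1}&=\psi_n+v(e_{n+1}).
\end{aligned}\tag{1}
$$
Here $i\ge1$ is the least integer giving $e_{n+1}>1$. The passage from $(\phi_n,K_n)$ to $(\psi_n,K_n)$ is a first-return map of a shear, so $T$ is an area-preserving bijection.

The orbits that we construct have $i=1$ and are described by their real crossing times $t_{2n}=\phi_n$ and $t_{2n+1}=\psi_n$. The energy of flight $j$ is $p_j=u^{-1}(t_{j+1}-t_j)$ for even $j$, and $p_j=v^{-1}(t_{j+1}-t_j)$ for odd $j$. An increasing sequence $(t_j)$ is such an orbit exactly when
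$$B_j:=p_j-p_{j-1}+(-1)^j\delta\cos t_j=0\tag{2}$$
at every site $j$. According to the parity of $j$, the quantity $w_j=-\partial p_j/\partial t_{j+1}$ equals
$$w_u(K)=\frac{K^{3/2}}{\pi N_c}\qquad\text{or}\qquad w_v(e)=\frac{(e-1)^{3/2}}{\pi rN_c}.\tag{3}$$

## 3 Methodology

Fix a norm on $(\phi,e)$, with phases compared modulo $2\pi$, and a threshold $\varepsilon>0$. The recurrence rate of a trajectory is
$$RR(N)=N^{-2}\,\#\{1\le m,n\le N:\ \|(\phi_m,e_m)-(\phi_n,e_n)\|<\varepsilon\}.$$
As in [7], the ensemble is the line $e=e_0$ with uniformly distributed phase. The five lemmas below serve Theorem 2. They lift this line to high energy, produce a tangency there, and analyse the resonance that the tangency creates.

Set
$$\bar r=\max(r,1/r),\quad s=\frac1{10\bar r},\quad \Lambda=10\bar r^2,\quad M=\frac{100}s,\quad \sigma=\frac1{2\Lambda M},\quad R=10\Lambda^2M.$$
We first fix $w>0$ sufficiently small and then take $N_c$ sufficiently large. Put
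$$E=(\pi wN_c)^{2/3},\qquad \nu=\log N_c.$$
For energies comparable to $E$ we have $w_j\asymp w$, and the derivative of $\log w_j$ with respect to the flight time is $O(w/E)$. These estimates survive bounded complex changes of the times. In Lemmas 1–3, implied constants depend only on $\delta$ and $r$.

**Lemma 1 (ascent).** *Let $\bar p_{-1}=e_0>1$, and let $\bar p_0,\dots,\bar p_{m-1}\in[e_0+\delta/2,3E]$ satisfy $|\bar p_j-\bar p_{j-1}|\le\delta/2$. There is an interval of initial phases on which $|p_j-\bar p_j|\le\delta/4$ for $j<m$, while $t_m$ sweeps an interval of length $4\pi$.*

*Proof.* Suppose that $t_j$ sweeps an interval of length $4\pi$ and that $|p_{j-1}-\bar p_{j-1}|\le\delta/4$. By (2), $p_j$ covers $[\bar p_{j-1}-3\delta/4,\bar p_{j-1}+3\delta/4]$. Restrict to a subinterval on which its range is exactly $[\bar p_j-\delta/4,\bar p_j+\delta/4]$. These energies exceed 1, so $i=1$. Since $w_j=O(w)$, the flight time varies by more than $8\pi$. Hence $t_{j+1}$ varies by more than $4\pi$, and one more restriction completes the induction. ∎

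Call a real sequence $\tau_0,\dots,\tau_L$ an *approximate segment* at $\nu_0$ if its flight energies lie in $[E/2,3E]$ and
$$|\sin\tau_j|\ge\sigma,\qquad |B_j|\le Rw\qquad(0<j<L).$$
Either parity is allowed for its first site.

**Lemma 2 (shadowing).** *For complex data with $|t_0-\tau_0|,|t_L-\tau_L|\le R$ and $|\nu-\nu_0|\le w$, the interior equations (2) have a unique solution with $|t_j-\tau_j|\le\sqrt w$. It is analytic, is real for real data, and satisfies $t_j-\tau_j=O(w)$. For some $q=O(w)$ independent of $L$, the following hold.*

1. *$|\partial t_j/\partial t_0|\le q^j$, $\ |\partial t_j/\partial t_L|\le q^{L-j}$, and $\partial t_j/\partial\nu=O(1)$.*
2. *The coupling $\kappa=-\partial p_0/\partial t_L=\partial p_{L-1}/\partial t_0$ satisfies $0<|\kappa|\le q^L$. Its logarithmic derivatives in $t_0$ and $t_L$ are $O(w)$.*
3. *If $|\sin t_L|\ge\sigma$, continuing the orbit by one flight multiplies $|\kappa|$ by $(1+O(w))\,w_L/(\delta|\sin t_L|)$. The same holds at the other end.*

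*Proof.* At fixed times, $p_j-p_{j-1}+(-1)^j$ is proportional to $N_c^2$. Thus
$$\partial_\nu B_j=2(p_j-p_{j-1})+2(-1)^j,\tag{4}$$
and the residuals remain $O(w)$ when the data are changed.

The Jacobian of the interior equations is symmetric and tridiagonal. Its off-diagonal entries are $-w_j$, and its diagonal entries are
$$d_j=w_{j-1}+w_j-(-1)^j\delta\sin t_j.$$
On the stated polydisc, the map $t_j\mapsto t_j-B_j(t)/d_j(\tau)$ has Lipschitz constant $O(\sqrt w)$ in the supremum norm and moves the centre by $O(w)$. This gives the solution, and (4) gives its derivative in $\nu$.

For a variation of $t_L$ alone, the ratios $\rho_j=dt_j/dt_{j+1}$ satisfy
$$\rho_0=0,\qquad \rho_j=\frac{w_j}{d_j-w_{j-1}\rho_{j-1}}.$$
Hence $|\rho_j|\asymp w$ for $j\ge1$, and $\kappa=w_0\rho_1\cdots\rho_{L-1}$. This product equals $w_0\cdots w_{L-1}$ divided by the Jacobian determinant, an expression symmetric in the two ends. All claims follow except the logarithmic bound. For that, the recursion gives
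$$|d\log\rho_j|\le O(1)|dt_j|+O(w)(|dt_{j-1}|+|dt_{j+1}|)+O(w^2)|d\log\rho_{j-1}|.$$
Summing and using part 1 yields $|d\log\kappa|=O(w)(|dt_0|+|dt_L|)$. ∎

Consider two segments $t_{-n},\dots,t_0$ and $t_0,\dots,t_n$ meeting at an even site with $t_0=O(w)$. Fix $t_{\pm n}$, replace $t_0$ by $x\in J=[-2,2]$, and solve at the other sites by Lemma 2. Then
$$B_0(x)=\text{const}+\delta\cos x+O(w)\tag{5}$$
in $C^3(J)$, by Cauchy's estimates. So $B_0$ has a unique maximum, which is nondegenerate and located at $x=O(w)$. We call the segment *critical* if this maximum equals zero and is attained at $t_0$.

**Lemma 3 (tangency).** *For every sufficiently large $N_c$ there is $K\in[E,2E]$ with the following property. For every $n\ge2$ there is a critical segment $t_{-n},\dots,t_n$ whose energies lie within $3\delta$ of $K$, with $|\sin t_j|\ge\sigma$ for $0<|j|\le n$.*

*Proof.* Let $G(t_{-n},t_n)=\max_JB_0$, and let $\kappa_-,\kappa_+$ be the couplings of the two halves. Then $\partial G/\partial t_{\pm n}=-\kappa_\pm$. The critical segments form the curve $G=0$, along which
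$$|dt_n/dt_{-n}|=Q:=|\kappa_-/\kappa_+|.$$
We lengthen the segment while keeping $Q\in[M,\Lambda^2M]$.

*Start.* For $n=1$, each $K=p_0\in[E,2E]$ gives a critical segment with $t_1=u(K)+O(w)$ and $t_{-1}=-v(K+\delta)+O(w)$. Write
$$v(K+\delta)=ru(K)+h(K),\qquad h(K)=\frac{r(1-\delta)}{w_u(K)}\bigl(1+O(1/E)\bigr).$$
Define $K_m$ by $u(K_m)=\pi/2+2\pi m$. The integers $m$ for which $rm$ is within a fixed tolerance of an integer have bounded gaps. Between consecutive $K_m$, the function $h$ changes by $O(1/E)$, whereas its total variation on $[E,2E]$ is of order $1/w$. So $v(K_m+\delta)$ approximates any prescribed phase once $N_c$ is large.

Choose $K=K_m$ so that $|\sin t_1|$ and $|\sin t_{-1}|$ are within 10% of $1$ and $1/(\Lambda M)$, respectively. Continue by one flight at each end. Each half now contains one flight of each type, so Lemma 2 gives $Q\in[\Lambda M/2,2\Lambda M]$.

*Induction.* Prescribe target phases at both ends. Moving along $G=0$, bring $t_{-n}$ to its target by a displacement of at most $\pi$. Then do the same for $t_n$. The second move changes $t_{-n}$ by at most $2\pi/M<s/10$. Both ends move by less than $R$, and $Q$ changes by a factor $1+O(w)$.

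If $Q\le\Lambda M$, take targets with $(|\sin t_n|,|\sin t_{-n}|)=(1/2,s)$. Otherwise take $(s,1/2)$. Continuing by one flight at each end multiplies $Q$ by
$$r^{\pm1}\frac{|\sin t_n|}{|\sin t_{-n}|}\bigl(1+O(w)\bigr).$$
This factor lies in $[2,\Lambda]$ in the first case and in $[1/\Lambda,1/2]$ in the second. Thus $Q$ stays in $[M,\Lambda^2M]$.

The signs of the target cosines are still free. Choose them so that each new energy moves towards $K$. A deviation $y$ from $K$ is then followed by a deviation of at most $\max(y-0.8\delta,\delta)$.

At stage $n$, the maximiser $t_0$ moves by $O(q^n)$, and an earlier site $j$ moves by $O(q^{n-|j|})$. All later stages together therefore change a placed time, or an existing energy, by $O(w)$. The required bounds persist. Stopping after the placement at stage $n$ gives the segment. ∎

We now turn to the resonance. Let $S$ be an analytic planar map with a fixed point whose multipliers are $\exp(\pm2\pi\mathrm i/3)$. In a complex eigencoordinate, the terms $z^2$ and $z\bar z$ cancel in the third iterate. If the remaining quadratic term is nonzero, a linear scaling gives
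$$S^3(z)=z+\bar z^2+O(|z|^3).\tag{6}$$
Write $z=\xi+\mathrm i\zeta$, and let $\Sigma=\{0\le\xi\le\xi_*,\ |\zeta|\le\theta\xi\}$, with first $\theta$ and then $\xi_*$ small. In this sector,
$$\xi'=\xi+\xi^2-\zeta^2+O(\xi^3),\qquad \zeta'=\zeta(1-2\xi)+O(\xi^3).\tag{7}$$
So $\xi'-\xi\asymp\xi^2$ and $|\zeta'|\le\theta\xi'$.

A *branch* is a continuum (a compact connected set) joining $0$ to $\xi=\xi_*$, all of whose backward $S^3$-iterates lie in $\Sigma$. To obtain one, iterate the segment $[0,\xi_*]$, cut it at each step where it first reaches $\xi=\xi_*$, and take a Hausdorff limit.

**Lemma 4 (cubic law).** *Let $z_0$ belong to a branch. There is $C>0$ such that every point within $CN^{-3}$ of $z_0$ follows its orbit to within $O(1/N)$ for $N$ iterations of $S^{-3}$.*

*Proof.* Let $z_k=S^{-3k}z_0$. If $z_0\ne0$, then (7) gives $\xi_k\asymp1/k$ and $|\zeta_k|\le|\zeta_{k+1}|+O(k^{-3})$. Hence $\zeta_k=O(k^{-2})$, and $1/\xi_{k+1}=1/\xi_k+1+O(1/k)$. In all cases,
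$$|z_k|\le 1/k+O(k^{-2}\log k).$$
By (6), the distance $\Delta_k$ between the two orbits satisfies
$$\Delta_{k+1}\le\Delta_k\bigl(1+2|z_k|+O(|z_k|^2+\Delta_k)\bigr).$$
Therefore $\Delta_k=O(k^2\Delta_0)$ as long as $\sum_{j<k}\Delta_j\le1$. For $\Delta_0\le CN^{-3}$ with $C$ small, this condition holds up to $k=N$ by induction. ∎

The relevant example is the Hénon map $H$, defined by the recurrence
$$Y_{k+1}+Y_k+Y_{k-1}=Y_k^2.\tag{8}$$
Denote consecutive terms by $a,b,-c,a',b',-c',\dots$, and put $D=a^2-b$. Then
$$
\begin{aligned}
c&=a+b(1-b), & D'&=c^2-b=D+b(1-b)(a+c),\\
a'&=c+D', & b'&=b+D'(a'+c).
\end{aligned}\tag{9}
$$
To second order, $(a',b')=(a+a^2+2ab,\ b-2ab-b^2)$. Thus (6) applies, and we may choose $z$ so that its positive axis is the ray $b=0$, $a>0$.

**Lemma 5 (accessibility).** *For small $\theta$ and $\xi_*$, every branch of $H$ contains a point with unbounded forward orbit.*

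*Proof.* In $\Sigma$, equations (9) show that $y=b-a^2/2$ satisfies
$$y'=y\bigl(1-2a+O(\theta a+a^2)\bigr)+O(a^4).$$
Summing $|y'|\le|y|+O(a^4)$ along a backward orbit, where $a'-a\asymp a^2$, gives $y=O(a^3)$. The branch therefore lies in $\mathcal K=\{a,b,D\ge0\}$, with $b>0$ away from the origin.

By (9), a point of $\mathcal K$ with $b\le1$ has its image in $\mathcal K$, with $a'\ge c\ge a$ and $b'-b\ge4b^2(1-b)$. In particular,
$$b<1\ \text{ and }\ b'\le1\quad\Longrightarrow\quad b\le1/2.\tag{10}$$
So a positive $b$ cannot stay below 1 forever. The first $H^3$-iterate of the branch that reaches $b=1$ contains a continuum $\mathcal C\subset\mathcal K\cap\{b\le1\}$ joining the origin to some point $(a',1)$. By (10), the predecessor $(a,b)$ of that point has $b\le1/2$.

We claim that $D'=a'^2-1>0.32$. Otherwise $c=\sqrt{1+D'}-D'>0.828$, so $b=c^2-D'>0.365$ and $a\ge\sqrt b>0.604$. Then (9) gives $D'>0.231\times1.432>0.32$, a contradiction.

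Consequently $a'>1.148$ and $a''=a'+D'>1.468$. It follows that
$$b''-1=D'(a''+a')>0.83,\qquad \frac{b''}{a''}=a''-1+\frac{a'}{a''}>1.24.$$
Hence $c''=a''-b''(b''-1)<0$.

On the continuum $H^3\mathcal C\subset\mathcal K$, the ratio $c/a$ extends continuously to the origin with value 1, and it takes a negative value. So it vanishes somewhere. There $a=b^2-b>0$, and $D\ge0$ gives $b(b-1)^2\ge1$, whence $b>3/2$. The sequence continues with $0,\,-b,\,b^2+b$, and $b^2+b>3$.

A bounded two-sided solution of (8) has $\sup|Y_k|^2\le3\sup|Y_k|$, so it never exceeds 3. Our orbit is bounded in the past, and must therefore be unbounded in the future. ∎

## 4 Results

We first determine how high a low-energy trajectory can rise and how long it can remain there. For $\pi\delta N_c>1$, define $\bar e>1$ and $e_->1$ by
$$\bar e^{3/2}+\frac{(\bar e-1)^{3/2}}r=\pi\delta N_c,\qquad \frac1{\sqrt{e_--1}}=\frac1{\sqrt{\bar e-1}}+\frac1{rN_c}.\tag{11}$$

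**Theorem 1.** *Let $1<e_0<e_-$. There is a first invariant spanning curve $\Gamma$ above the line $e=e_0$. It is a Lipschitz graph lying above $e_-$, and it has the following properties.*

*(a) The supremum $E^*$ of the energies reached from the line equals $\max_\Gamma e$. It satisfies*
$$E^*\ge\Bigl(\frac{\pi\delta r}{1+r}\Bigr)^{2/3}N_c^{2/3},$$
*and $E^*\le C(\delta,r)N_c^{2/3}$ for all large $N_c$.*

*(b) Given any neighbourhood of $\Gamma$, some IC on the line has a trajectory that eventually remains in it forever. It can be chosen so that*
$$\liminf_{N\to\infty}RR(N)\ge\lceil3|\Gamma|/\varepsilon\rceil^{-1},$$
*where $|\Gamma|$ is the length of the curve.*

*(c) For every $N$, ICs filling a set of positive area, arbitrarily close to that IC, spend $N$ consecutive iterations in the neighbourhood and later return arbitrarily close to their starting point.*

For $r=1$, $\delta=0.5$ and any $N_c\ge1$, equations (11) give $\bar e>5/4$ and $e_->10/9$. Theorem 1 thus covers $e_0=1.10$ and both cases of [7]. The bound in (b) is of order $\varepsilon$, whereas an orbit equidistributed over a region of positive area has limiting recurrence rate $O(\varepsilon^2)$.

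*Proof. Invariant curves.* For fixed $N_c$, put $e=E_1y$ with $y\in[1,2]$ and $E_1$ large. In every $C^k$ norm, (1) becomes
$$\phi'=\phi+2\pi N_c(1+r)(E_1y)^{-1/2}+O(E_1^{-3/2}),\qquad y'=y+O(E_1^{-3/2}).$$
The map is exact, so Moser's small twist theorem [8] gives invariant curves at arbitrarily high energy.

For large $N_c$, take instead $E_2=(\pi WN_c)^{2/3}$ and $e=E_2+Wy$, with $|y|\le10$. Then
$$\phi'=\phi+\text{const}-(1+r)y+O(1/W+W/E_2),\qquad y'=y+O(1/W).$$
A shift of $y$ by at most $2\pi$ removes the constant. With $W$ large and fixed, the twist theorem gives an invariant curve below $E_2+10W=O(N_c^{2/3})$.

*Location of $\Gamma$.* Modify $u$ and $v$ outside bounded intervals to obtain smooth, convex, strictly decreasing functions on $\mathbb R$ that are affine near infinity. With $i=1$, equations (1) then define a map $F$ of the whole cylinder. We arrange that $F=T$ whenever both energies lie in an interval extending from slightly below $e_0$ to far above $\bar e$ and the curves used here.

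The map $F$ is a composition of two exact twist maps twisting in the same direction. Birkhoff's theorem holds for such compositions [10]: an invariant open annulus that contains a lower half-cylinder and is bounded above has a Lipschitz graph as its frontier.

Let $e=\gamma(\phi)$ be an invariant graph. Its image under the first factor is also a graph, by the same theorem with the factors interchanged. Hence the neighbouring crossing times
$$\phi-v(\gamma(\phi))\qquad\text{and}\qquad\phi+u(\gamma(\phi)-\delta\cos\phi)$$
are increasing lifts of circle homeomorphisms. Differentiating almost everywhere, in the manner of Mather's criterion [9], gives
$$-w_v(\gamma)\le\gamma'\le w_u(\gamma-\delta\cos\phi)-\delta\sin\phi.\tag{12}$$
By continuity, the inequality between the outer terms holds at $\phi=\pi/2$. Thus $\gamma(\pi/2)\ge\bar e$. The displacement of a circle homeomorphism varies by less than $2\pi$, so $v(\gamma)<v(\bar e)+2\pi=v(e_-)$. Hence $\gamma>e_-$.

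By (12), the infimum of all invariant graphs is itself a Lipschitz invariant graph. This is $\Gamma$, and $\max_\Gamma e$ satisfies both bounds in (a). The map $T$ preserves the band between $\Gamma$ and a much higher invariant curve. Since $T$ is injective and changes the energy by at most $2\delta$, orbits below $\Gamma$ remain below it, even if they undergo multiple reflections.

*Access to $\Gamma$.* We use Birkhoff's topological argument, as in [11]. Let $Z\supsetneq\Gamma$ be a continuum lying on or below $\Gamma$. Suppose that $Z$ has interior or that $F(Z)\subset Z$. We claim that $\bigcup_{n\ge0}F^{-n}Z$ is unbounded below.

If not, let $U$ be the lower component of the complement of its closure. Then $F(U)\subset U$, and $U_\infty=\bigcup_{n\ge0}F^{-n}U$ is an invariant annulus. By Birkhoff's theorem and the minimality of $\Gamma$, it is the whole region below $\Gamma$. Exactness gives $U_\infty\setminus U$ zero area, and this set is empty if $F(Z)\subset Z$. In either case we have a contradiction, because it contains $Z\setminus\Gamma$.

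If $Z$ lies above $e_0$, take the first $n$ for which $F^{-n}Z$ meets $e\le e_0$. Being connected, it meets the line $e=e_0$. The orbit from there to $Z$ stays above $e_0$, so it is an orbit of $T$. Taking for $Z$ the curve $\Gamma$ with a small region attached beneath its highest point proves (a).

*Trapping.* Let $V$ be a thin closed strip beneath $\Gamma$, with $\Gamma$ as its upper edge. Given $m$, choose a thinner strip whose first $m$ iterates stay in $V$. By the claim, it has a first backward iterate that reaches the lower edge of $V$. That iterate contains a continuum joining $\Gamma$ to this edge, all of whose points stay in $V$ for $m$ steps.

Taking a Hausdorff limit, the component $Z$ of $\bigcap_{j\ge0}F^{-j}V$ containing $\Gamma$ also reaches the lower edge. Since $F(Z)\subset Z$, an orbit from the line enters $Z$ and remains in $V$.

Take $V$ within distance less than $\varepsilon/3$ of $\Gamma$. It can then be divided into $\lceil3|\Gamma|/\varepsilon\rceil$ sets of diameter less than $\varepsilon$. The Cauchy–Schwarz inequality, applied to the numbers of visits to these sets, proves (b). Continuity along this orbit and Poincaré recurrence in the region below $\Gamma$ prove (c). ∎

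Theorem 1 does not say how frequent the long states are. For a constant $c_0>0$ and a tolerance $\eta>0$, let $P(N)$ be the fraction of phases on the line $e=e_0$ for which
$$e_n>c_0N_c^{2/3}\quad\text{for all }\sqrt N\le n\le N,\qquad\text{and}\qquad RR(N)>1-\eta.\tag{13}$$

**Theorem 2.** *For every $0<\delta<1$ and $r>0$ there are $c_0,N_*>0$ such that the following hold for all $\varepsilon,\eta>0$ and $e_0\in(1,2]$.*

*(a) For each $N_c$ in a dense subset of $(N_*,\infty)$, which does not depend on $e_0$, there is $C>0$ such that*
$$P(N)\ge CN^{-3}\qquad\text{for all large }N.$$

*(b) For each $N_c$ in a residual subset of $(N_*,\infty)$,*
$$P(N)>\frac1{N^3\log N}\qquad\text{for infinitely many }N.$$

By Theorem 1, the energy scale in (13) is optimal up to a constant. By Poincaré recurrence and Fubini's theorem, for almost every $e_0$ almost all of these trajectories eventually return to low energy. In that sense, the states counted by $P(N)$ are transient.

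*Proof.* Take $c_0=\frac12(\pi w)^{2/3}$, so that the energy threshold in (13) is $E/2$. Fix any large parameter $N_c=\exp\nu_0$. We construct suitable parameters $\nu_n\to\nu_0$.

*Step 1: a periodic pattern.* Take the critical segment of Lemma 3. We build an approximate segment of even length $L$ that begins with $t_0,\dots,t_n$ and ends with $t_{-n}+2\pi\ell,\dots,t_0+2\pi\ell$, for an integer $\ell$.

Equation (2) determines the next energies $p_n$ and $p_{-n-1}$. Join them by nominal energies with steps of at most $\delta/2$, including a long stretch at the constant value $K$. At each inserted site, choose a phase that solves (2) for these nominal energies. Such a phase has $|\cos\tau_j|\le1/2$. Add multiples of $2\pi$ so that every flight time is within $2\pi$ of its nominal value. The residuals are then below $Rw$, and Lemma 2 applies.

On the constant stretch, choose $\tau_j\equiv\pi/2$, with flight times depending only on parity. By Lemma 2, the exact solution and its shift by two sites differ modulo $2\pi$ by $O(q^k)$ at distance $k$ from the ends of the stretch. We may therefore make the stretch so long that a proportion greater than $1-\eta/3$ of all iterates in the segment lies within $\varepsilon/4$ of one point.

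Let the end times of the segment be $x$ and $x'+2\pi\ell$, with $x,x'\in J$. Concatenated segments form an orbit exactly when
$$\Phi(x_{k-1},x_k,x_{k+1}):=p_0(x_k,x_{k+1})-p_{L-1}(x_{k-1},x_k)+\delta\cos x_k=0.\tag{14}$$
The derivatives of $\Phi$ in its outer arguments are $-\kappa(x_{k-1},x_k)$ and $-\kappa(x_k,x_{k+1})$. As $\kappa\ne0$, the pair $(x_k,x_{k+1})$ gives coordinates on phase space, in which (14) represents $T^{L/2}$.

*Step 2: tuning the resonance.* The function $f(x)=\Phi(x,x,x)$ has the form (5). Let $f_*(\nu)$ be its maximum, attained at $x_*=O(w)$. The gluing moved $t_{\pm n}$ by $O(w)$, so criticality and Lemma 2 give $f_*(\nu_0)=O(q^n)$. By (4) and Lemma 2,
$$\frac{df_*}{d\nu}=2f_*+2(1-\delta)+O(w)\ge1-\delta\qquad(|\nu-\nu_0|<w).\tag{15}$$

Set
$$\kappa_*=\kappa(x_*,x_*),\qquad \lambda=\frac{2\kappa_*}{f''(x_*)},\qquad \mu=\frac{f_*}{\kappa_*\lambda},\qquad x_k=x_*+\lambda X_k.$$
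Dividing (14) by $\kappa_*\lambda$ and using the logarithmic bound on $\kappa$ gives
$$X_{k+1}-2X_k+X_{k-1}=X_k^2+\mu+O(\lambda),\tag{16}$$
uniformly on bounded complex sets. Here $\lambda=O(q^L)$ and $L\ge2n$.

By (15), $\mu$ covers $[-3,-2]$ as $\nu$ ranges over $|\nu-\nu_0|\le q^{n/2}$, once $n$ is large. For such $\mu$, the fixed point near $X=-\sqrt{-\mu}$ has determinant 1 and trace $2-2\sqrt{-\mu}+o(1)$. Its trace is therefore exactly $-1$ at some $\nu_n\to\nu_0$, where $\mu\to-9/4$.

With $Y=X+3/2$, the limit of (16) is (8). This recurrence is symmetric in time, so the rescaled *backward* return maps $S_n$ converge to $H$. For large $n$ they have the form (6), in convergent coordinates and with a common sector $\Sigma$. Choose a branch of each $S_n$. In forward physical time, its points converge to the resonant periodic orbit.

*Step 3: the branch leaves the resonance.* Consider a two-sided solution of (14) in $J$, and let $\Delta=\sup_k|x_k-x_*|$. Since $\kappa\asymp\kappa_*$ on $J^2$, equation (14) gives $f(x_k)=O(|\kappa_*|\Delta)$. On the other hand, $f_*-f(x)\asymp(x-x_*)^2$ on $J$, and $f_*=O(\kappa_*^2)$. Hence $\Delta=O(|\kappa_*|)$, and the solution is bounded in the variable $X$ independently of $n$.

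Suppose that, for infinitely many $n$, every point of the branch could be continued backwards forever in $(-2,2)$. A Hausdorff limit of these branches would be a branch of $H$ with only bounded orbits, contradicting Lemma 5.

For each large $n$ there is thus a first backward step at which some point of the branch has no continuation in $(-2,2)$. The new coordinate is unique when it exists in $J$, because $\kappa\ne0$. The set where it exists in $J$ is closed, the coordinate is continuous there, and the set where it lies in $(-2,2)$ is open. The component of the closed set containing the periodic point therefore reaches $|x|=2$.

We obtain a continuum $\mathcal W$ in the strip $|\phi|\le2$, joining $\phi=x_*$ to $|\phi|=2$, whose points converge to the periodic orbit through the branch. On it,
$$e=K_*+\delta\cos\phi+O(w),$$
where $K_*=p_0(x_*,x_*)$.

*Step 4: arrival from low energy.* Apply Lemma 1 with final nominal energy $K_*+\delta/2$ on an odd flight. An iterate of an interval of the initial line then crosses the strip $|\phi|\le2$ within the band
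$$K_*+\delta/4\le e\le K_*+3\delta/4.$$
The continuum $\mathcal W$ lies above this band at $\phi=x_*$, and below it at $|\phi|=2$ because $\cos2<0$. The two sets must meet. Hence some initial phase $\phi_0^*$ has an orbit that enters the branch, with $i=1$ throughout.

*Step 5: statistical weight.* The finite initial part of this orbit depends smoothly on the phase. By Lemma 4, all phases with $|\phi_0-\phi_0^*|\le CN^{-3}$ follow it to within $O(1/N)$ for $N$ iterations, where the constants now depend on the orbit.

The periodic orbit lies strictly above $E/2$. For large $N$, these trajectories therefore satisfy the energy condition in (13). By Step 1, they also spend a proportion greater than $1-\eta/2$ of their iterations in an open ball of radius $\varepsilon/2$. So $RR(N)>(1-\eta/2)^2>1-\eta$, where we may assume $\eta<1$. Since $\nu_0$ was arbitrary, this proves (a).

For fixed $N$, the conditions just verified are open, and they hold on a compact interval of phases with $i=1$. They persist under small changes of $N_c$. Thus, for each $m$, the parameters with $P(N)>1/(N^3\log N)$ for some $N\ge m$ contain an open dense set. Intersecting these sets proves (b). ∎

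## 5 Conclusions and Perspectives

We have proved that low-energy trajectories of the oscillating well give rise to recurrent high-energy states of arbitrary duration, including at the parameters studied in [7]. The highest attainable energy has exact order $N_c^{2/3}$. For a dense set of large $N_c$, states on this energy scale with recurrence rate near one have weight at least $CN^{-3}$. For generic large $N_c$, their weight admits no exponential upper bound, nor any power-law upper bound with exponent above 3.

The proof also bears on detection. At the parameters of Theorem 2(a), the favourable phases contain an interval of length proportional to $N^{-3}$. In exact arithmetic, a uniform ERA grid with $O(N^3)$ phases is therefore guaranteed to contain such a trajectory.

The results have limits. The threshold $N_*$ is not explicit, and we do not claim the power law at $N_c=3$ or $3.5$. Our traps are the first spanning curve and resonant periodic orbits, which need not be the island boundaries observed in [7]. The bounds on $P(N)$ are lower bounds, and other structures may produce slower decay. Whether a power-law lower bound holds for every parameter, or for almost every one, remains open here.
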